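\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\poly}{\operatorname{poly}}
\begin{document}

\title{Optimal homodyne test of nonclassical radiation states at any quantum efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many data are needed to certify nonclassicality with quantum efficiency $\eta<1$. Consider single-mode states with mean photon number at most $E$, whose phase average lies at trace distance at least $\epsilon<2/3$ from the classical states. For large $E/\epsilon$ the required number is $\exp[(2+o(1))(1-\eta)E/(\eta\epsilon)]$. It is attained by a homodyne test that uses neither the phase of the local oscillator nor the value of $\eta$. No measurement on the noisy states, even a joint one on all copies, has a smaller exponent. For $m$ modes the same law holds up to $\epsilon=2m/(2m+1)$.
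\end{abstract}
\maketitle

\section{INTRODUCTION}

A state of radiation is called classical when it is a mixture of coherent states, that is, when its Glauber-Sudarshan $P$-function is a probability distribution. In photodetection the relevant object is the phase-averaged $P$-function $F(I)$, whose nonpositivity excludes a description by a random intensity \cite{kly,arv}. D'Ariano, Sacchi, and Kumar \cite{dsk} proposed to test this property by homodyne tomography of the noisy state, in which the efficiency $\eta$ of the detector is counted as a loss suffered by the field. They used a sufficient condition for one mode and another for two modes. Their simulations showed that $10^5$--$10^7$ data are enough for cat, squeezed, and twin-beam states with a few photons, in one case down to $\eta=0.3$.

In this paper we ask how many data are needed to detect \emph{every} state with a given energy and a given amount of nonclassicality, and whether any other measurement could do with fewer.

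Complete criteria are by now available. They are based on the characteristic function \cite{vog,rv}, on filtered $P$-functions, which can be sampled at any efficiency \cite{kv,kuhn}, and on tight inequalities for the measured statistics \cite{kov}. Their cost has been studied for particular states. For example, the criterion of Ref.~\cite{vog} needs exponentially many data for a single photon at low efficiency \cite{ls}. Bounds that are uniform in the state are known for other tasks. These include single-mode estimation and goodness-of-fit testing from noisy homodyne data \cite{bga,abm,mez}, and learning and Gaussianity testing with ideal measurements \cite{mele,yag}. The closest to our problem is the bound of Refs.~\cite{abm,mez} on the squared tomographic kernels up to $n$ photons, which grows as $e^{4(1-\eta)n/\eta}$ for $1/2<\eta<1$. If the mean photon number is $E$ and the accuracy is $\epsilon$, a truncation must keep $n\simeq E/\epsilon$ photons, and this gives the exponent $4(1-\eta)E/(\eta\epsilon)$. We know of no earlier determination of the optimal cost of a nonclassicality test with losses.

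We show that the optimal exponent is exactly half of this value, for all $0<\eta<1$ and for any fixed number of modes. The proof has two parts. The first shows that the part of the characteristic function that survives the noise limits the nonclassicality that a state can have. The second constructs states that reach this limit and hide their nonclassicality from all measurements. As in Ref.~\cite{dsk}, we take the nonpositivity of $F$ as the definition of nonclassicality. The $P$-function without phase averaging is treated at the end of Sec.~III.

\section{SINGLE-MODE NONCLASSICALITY}

Let $\bar\rho$ be the phase average of the state $\rho$. It is classical exactly when $F(I)\ge0$. We quantify nonclassicality by Hillery's distance \cite{hil} of the averaged state,
\begin{equation}
d(\rho)=\inf_{\sigma\ {\rm classical}}\tfrac12\|\bar\rho-\sigma\|_1 .
\label{dist}
\end{equation}
This is the total-variation distance of the photon-number probability from the mixtures of Poisson distributions.

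For an operator $X$ let $\chi_X(\xi)=\Tr[XD(\xi)]$, where $D(\xi)$ is the displacement operator. The noisy state $\rho_\eta$ is given by
\begin{equation}
\chi_{\rho_\eta}(\xi)=e^{-(1-\eta)|\xi|^2/2}\chi_\rho(\sqrt\eta\,\xi).
\label{loss}
\end{equation}
Loss commutes with phase shifts and sends $|\alpha\rangle$ to $|\sqrt\eta\,\alpha\rangle$. It therefore maps the classical states \emph{onto} themselves.

Let $x_1,\dots,x_N$ be homodyne data taken with a uniformly random, unrecorded phase, and scaled so that the vacuum variance is $1/4$. The function $\hat g(t)=N^{-1}\sum_je^{2itx_j}$ has expectation $g_{\rho_\eta}(t)$, where $g_\rho(t)=\chi_{\bar\rho}(it)$. For a classical state
\begin{equation}
g_\sigma(t)=e^{-t^2/2}\int_0^\infty J_0(2t\sqrt I)\,F(I)\,dI .
\end{equation}
We use the norm $\|g\|^2=\int|g(t)|^2dt/[\pi(1+t^2)]$ and fix an error probability $0<\delta<1/2$. The test declares the state nonclassical when
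\begin{equation}
\inf_{\sigma\ {\rm classical}}\|\hat g-g_\sigma\|>\tau\equiv\frac{1+\sqrt{2\ln(1/\delta)}}{\sqrt N}.
\label{test}
\end{equation}
This is a convex least-squares fit, in which $\eta$, $E$, and $\epsilon$ do not appear.

The threshold is the usual one for kernel tests \cite{gre}. Each function $e^{2itx}$ has unit norm, so $\|\hat g-g_{\rho_\eta}\|$ has mean at most $N^{-1/2}$, and changing one datum changes it by at most $2/N$. By McDiarmid's inequality \cite{mcd},
\begin{equation}
\|\hat g-g_{\rho_\eta}\|\le\tau
\label{conc}
\end{equation}
with probability at least $1-\delta$. Hence a state with $F(I)\ge0$, whatever its energy, is declared nonclassical with probability at most $\delta$.

Call a test successful if it has this property and also detects, with probability at least $1-\delta$, every state with $\langle\hat n\rangle\le E$ and $d(\rho)\ge\epsilon$. Let $N_{\rm hom}$ be the number of data from which on the test (\ref{test}) is successful. Let $N_{\rm opt}\le N_{\rm hom}$ be the least $N$ for which some measurement on $\rho_\eta^{\otimes N}$ is successful. Our result is the following.

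\emph{Fix $\delta$, $E_0>0$, $\eta_1<1$, and $\epsilon_1<2/3$. As $E/\epsilon\to\infty$, uniformly for $E\ge E_0$, $0<\eta\le\eta_1$, and $0<\epsilon\le\epsilon_1$,}
\begin{equation}
\ln N_{\rm hom}\sim\ln N_{\rm opt}\sim\frac{2(1-\eta)}{\eta}\,\frac E\epsilon .
\label{main}
\end{equation}
Here $\sim$ means that the ratio tends to one. The limit covers both bright states at fixed $\epsilon$ and weakly nonclassical states at fixed $E$.

The rest of this section proves Eq.~(\ref{main}). Although here $m=1$, we keep the number of modes $m$ as a symbol wherever the argument will be reused in Sec.~III. Then $\alpha\in\mathbb C^m$, and $\hat n$ is the total photon number. The constant $0<\gamma<1/8$ is sent to zero at the end, and $R$ is a large parameter. The constants $c>0$ and $K$, and those implied by $O(\cdot)$ and $\poly(\cdot)$, depend only on $\gamma$, $\delta$, and $m$.

\emph{What the data determine.} Suppose that Eq.~(\ref{conc}) holds and that the test does not declare nonclassicality. Then there is a phase-invariant classical state $\sigma$ with $\|g_{\rho_\eta}-g_{\sigma_\eta}\|\le3\tau$. Put $X=\bar\rho-\sigma$, and suppose that
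\begin{equation}
N\ge(R/\eta)^Ke^{(1-\eta)R^2/\eta}.
\label{enough}
\end{equation}
We use the expansion
\begin{equation}
\langle\alpha|X|\beta\rangle=\int\frac{d^{2m}\xi}{\pi^m}\,\chi_X(\xi)\,\langle\alpha|D(-\xi)|\beta\rangle ,
\label{weyl}
\end{equation}
whose last factor has modulus $e^{-|\alpha-\beta+\xi|^2/2}$. Since $\chi_X$ depends only on $|\xi|$, Eq.~(\ref{loss}) and the Schwarz inequality bound the contribution of $|\xi|\le R$ by
\begin{equation}
\poly(R/\eta)\,e^{(1-\eta)R^2/(2\eta)}\,\tau .
\label{inner}
\end{equation}
If $|\alpha-\beta|\le(1-\gamma)R$, the remaining contribution is $O(e^{-cR^2})$, because $|\chi_X|\le2$. For $K$ large enough we obtain
\begin{equation}
\begin{gathered}
\langle\alpha|X|\beta\rangle=O(R^{-4m-4})\\
\text{for }|\alpha|,|\beta|\le3R,\quad|\alpha-\beta|\le(1-\gamma)R .
\end{gathered}
\label{ker}
\end{equation}

We now move to phase space by the isometry $(V\psi)(\alpha)=\pi^{-m/2}\langle\alpha|\psi\rangle$ into $L^2(\mathbb C^m)$. Write $\tilde X=VXV^\dagger$, and likewise $\tilde\rho=V\bar\rho V^\dagger$ and $\tilde\sigma=V\sigma V^\dagger$. Let $P_A$ be the projector onto a region $A$. Then $\Tr P_A\tilde\rho=Q_\rho(A)$ is the Husimi probability of $A$.

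Let $A$ and $B$ lie in the ball of radius $2R$, with $|\alpha-\beta|\le(1-2\gamma)R$ for all $\alpha\in A$ and $\beta\in B$. Then
\begin{equation}
\|P_A\tilde XP_B\|_1=O(R^{-4}).
\label{block}
\end{equation}
Indeed, two coherent-state resolutions of the identity bound this norm by
\[
\int\frac{d^{2m}\alpha\,d^{2m}\beta}{\pi^{2m}}\,|\langle\alpha|X|\beta\rangle|\;\|P_AV|\alpha\rangle\|\;\|P_BV|\beta\rangle\| .
\]
When $\alpha$ and $\beta$ are within $\gamma R/2$ of $A$ and $B$, we use Eq.~(\ref{ker}) on a volume $O(R^{4m})$. The rest is exponentially small, since $\|P_AV|\alpha\rangle\|^2\le{\rm vol}(A)\,e^{-{\rm dist}(\alpha,A)^2}$.

We shall also need that, for any state with $\langle\hat n\rangle\le E$ and any fixed $b>0$,
\begin{equation}
\int_{|\alpha|\ge bR}|\alpha|^2dQ_\rho\le[1+O(R^{-2})]E+O(e^{-cR^2}).
\label{tail}
\end{equation}
In the sector with $n$ photons, $|\alpha|^2$ has the Gamma distribution with mean $n+m$. The sectors with $n<b^2R^2/2$ give an exponentially small contribution, and in the others $n+m=[1+O(R^{-2})]n$.

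\emph{An inequality for block matrices.} Equation (\ref{block}) says that $\bar\rho$ can differ from $\sigma$ only by coherences between distant regions. Positivity limits such coherences as follows. Let $T\ge0$ be a trace-class operator with finitely many blocks $T_{xy}$, and let $T_0$ be its block-diagonal part. Suppose that there are real unit vectors $e_x$ and a number $u>0$ such that $e_x\cdot e_y\le1-1/u$ whenever $x\ne y$ and $T_{xy}\ne0$. Then
\begin{equation}
\tfrac12\|T-T_0\|_1\le u\Tr T .
\label{hoff}
\end{equation}
The proof combines a weighted form of the argument used for chromatic numbers in Refs.~\cite{al,cs} with the quantum $\chi^2$ divergence of Ref.~\cite{tem}.

For $u<1/2$ there are no off-diagonal blocks, and for $u\ge1$ the claim is trivial. Let then $1/2\le u<1$. By compressing each block to finite dimension and adding a small multiple of the identity, we may assume that $T_0$ is an invertible matrix, with $\Tr T=1$. Put $S=T_0^{-1/4}TT_0^{-1/4}\ge0$ and $A_i=\sum_x(e_x)_iP_x$, where $P_x$ projects on block $x$. Then
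\[
0\le\sum_i\Tr(SA_iSA_i)=\sum_{x,y}e_x\cdot e_y\,\|S_{xy}\|_2^2 .
\]
The diagonal terms add up to $\Tr T_0=1$. Hence
\[
v\equiv\|T_0^{-1/4}(T-T_0)T_0^{-1/4}\|_2^2\le\frac u{1-u}.
\]
Let $\Pi$ project on the positive part of $T-T_0$, and let $s=\Tr\Pi T_0$. The left-hand side of Eq.~(\ref{hoff}) is $\Delta=\Tr[(\Pi-s)(T-T_0)]$, and $s+\Delta=\Tr\Pi T\le1$. The Schwarz inequality gives
\[
\Delta^2\le v\,\|T_0^{1/4}(\Pi-s)T_0^{1/4}\|_2^2\le v\Tr[T_0(\Pi-s)^2]=vs(1-s).
\]
If $\Delta\le1/2$ we are done. Otherwise $s(1-s)\le\Delta(1-\Delta)$, so that $\Delta/(1-\Delta)\le v$ and $\Delta\le u$.

\emph{Sufficient number of data.} Suppose that $\langle\hat n\rangle\le E$. We show that, for large $R$,
\begin{equation}
\tfrac12\|\bar\rho-\sigma\|_1\le\frac{2E}{(1-7\gamma)^2R^2}+O(R^{-4}).
\label{stab}
\end{equation}
We use only Eq.~(\ref{ker}), the classicality of $\sigma$, and $[\bar\rho,\hat n]=0$.

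Divide phase space by the spheres of radii $(a_0+j\gamma)R$, with $j=0,\dots,\lceil3/(4\gamma)\rceil$ and $a_0\in[1/4,1/4+\gamma]$. This gives a central ball, a number of shells, and an exterior region where $|\alpha|\ge R$. We call all of these zones. Divide the shells further into cells by a grid of cubes of diameter $\gamma R$. The central ball and the exterior count as one cell each. The number of cells is $O(1)$. Define
\[
\Theta=\sum_{{\rm cells}\ x\ne y}\|\tilde\sigma_{xy}\|_1+\sum_{{\rm zones}\ Z\ne Z'}\|\tilde\rho_{ZZ'}\|_1 .
\]

To make $\Theta$ small, choose $a_0$ and the offset of the grid uniformly at random. A coherent component $|\beta\rangle$ of $\sigma$ contributes $\sum_{x\ne y}\sqrt{q_xq_y}$, where $q_x$ is its Husimi probability in cell $x$. This is $O(e^{-cR})$ unless $\beta$ is within $\sqrt R$ of a boundary. That event has probability $O(R^{-1/2})$, and it is impossible for $|\beta|<R/5$.

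The state $\bar\rho$ is a mixture of pure states with definite photon number $n$. For each of them $|\alpha|$ lies within $\sqrt R$ of $\sqrt{n+m}$, up to a probability $O(e^{-cR})$. The same argument therefore applies to the zones, with $\sqrt{n+m}$ in place of $|\beta|$.

The components of $\bar\rho$ with $\sqrt{n+m}\ge R/5$ have weight $O(E/R^2)$. Those of $\sigma$ with $|\beta|\ge R/5$ have weight at most $2Q_\sigma(|\alpha|\ge R/6)$. By Eq.~(\ref{block}) we may replace $Q_\sigma$ by $Q_\rho$ here, with an error $O(R^{-4})$, and then use Eq.~(\ref{tail}). Thus for some choice of the partition
\begin{equation}
\Theta=O(ER^{-5/2}+R^{-4}).
\label{theta}
\end{equation}

We have $\|X\|_1\le\sum_Z\|P_Z\tilde XP_Z\|_1+\Theta$. The central ball contributes $O(R^{-4})$ by Eq.~(\ref{block}). The exterior contributes at most $2Q_\rho(Z)+O(R^{-4})$, because $\Tr\tilde X=0$ and Eq.~(\ref{block}) applies to the diagonal block of every other cell.

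Now let $Z$ be a shell with inner radius $aR$. Choose a point in each cell $x$, and let $e_x\in\mathbb R^{2m}$ be its direction. The cell lies within $2\gamma R$ of $aRe_x$. Call two cells near if $a|e_x-e_y|\le1-6\gamma$. For near cells Eq.~(\ref{block}) applies, and for all other pairs
\[
e_x\cdot e_y<1-\frac1u,\qquad u=\frac{2a^2}{(1-6\gamma)^2}.
\]
We remove the near blocks by setting
\[
T=P_Z\tilde\rho P_Z+\sum_{x\ne y\ {\rm near}}\big(|\tilde\rho_{xy}|-\tilde\rho_{xy}\big),
\]
where $|B|=(B^\dagger B)^{1/2}$ and the sum is over ordered pairs in $Z$. We have $T\ge0$, since
$\left(\begin{smallmatrix}|B^\dagger|&-B\\-B^\dagger&|B|\end{smallmatrix}\right)\ge0$ for every $B$. For near cells $\|\tilde\rho_{xy}-\tilde\sigma_{xy}\|_1=O(R^{-4})$. Hence $\|T-P_Z\tilde\rho P_Z\|_1$ and $\|T_0-P_Z\tilde\sigma P_Z\|_1$ are both $O(\Theta+R^{-4})$. Equation (\ref{hoff}) now gives
\[
\tfrac12\|P_Z\tilde XP_Z\|_1\le u\,Q_\rho(Z)+O(\Theta+R^{-4}).
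\]
The function $2|\alpha|^2/[(1-6\gamma)R]^2$ is at least $u$ on each shell and at least one in the exterior. Summing over the zones and using Eqs.~(\ref{tail}) and (\ref{theta}) proves Eq.~(\ref{stab}).

Finally, take $R^2=2E/[(1-8\gamma)^2\epsilon]$. Since $\epsilon\ge2E_0/R^2$, the right-hand side of Eq.~(\ref{stab}) is smaller than $\epsilon$ for large $R$. A state with $d(\rho)\ge\epsilon$ is therefore detected whenever Eqs.~(\ref{conc}) and (\ref{enough}) hold. Letting $\gamma\to0$ gives the upper bound in Eq.~(\ref{main}).

\emph{Hiding the nonclassicality.} For the lower bound we need states that become almost classical after the loss. We place the perturbation at high frequencies and protect positivity with a heavy-tailed background, as is customary in deconvolution problems \cite{fan,bga}.

Put $L=R+2\sqrt R$ and $\kappa=e^{-R/4}$. Consider a positive operator $\rho^0=\sigma^0+f$ with the following properties. The state $\sigma^0$ is classical. The operator $f$ is a Hermitian combination, with bounded coefficients, of a fixed number of dyads $|\alpha\rangle\langle\beta|$ with $|\alpha-\beta|=L$. All amplitudes are $O(R)$. We construct a state $\rho$ and a classical state $\sigma$ such that $\|\rho-\rho^0\|_1=O(\kappa)$, and both have mean photon number at most $\Tr\sigma^0\hat n+O(\kappa)$. We then show that distinguishing $\rho_\eta^{\otimes N}$ from $\sigma_\eta^{\otimes N}$, with both errors at most $\delta$, requires
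\begin{equation}
\ln N\ge\frac{1-\eta}\eta R^2-O\Big(R+\ln\frac1\eta\Big).
\label{low}
\end{equation}

Let $\zeta(\xi)$ be a smooth radial function equal to one for $|\xi|\le R$ and to zero for $|\xi|\ge R+1$, with derivatives bounded uniformly in $R$. Define a Hermitian operator $f_0$ by $\chi_{f_0}=\zeta\chi_f$, and let $M=\prod_{s=1}^m(\hat n_s+1)$. Multiplication by an annihilation or creation operator acts on characteristic functions as a first-order differential operator with linear coefficients. Moreover $\|X\|_2^2=\pi^{-m}\int|\chi_X|^2$. The characteristic function of a dyad has modulus $e^{-|\xi+\alpha-\beta|^2/2}$, which is at most $e^{-R/2}$ on the support of $\zeta$, and its derivatives only add polynomial factors. Therefore
\begin{equation}
\|M^2f_0M^2\|_2\le\poly(R)\,e^{-R/2}.
\label{small}
\end{equation}

Let $h$ be the classical state in which each mode has $F(I)=3(1+I)^{-4}$, and hence mean photon number $1/2$. As a function of $I$, $e^{-I}I^n/n!$ is a probability density with at least half of its weight below $2n+2$. The photon-number probability of each mode is thus at least $\frac32(2n+3)^{-4}\ge(n+1)^{-4}/54$. Loss turns $F(I)$ into $3\eta^3(\eta+I)^{-4}\ge\eta^3F(I)$. It follows that
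\begin{equation}
h\ge54^{-m}M^{-4},\qquad h_\eta\ge(\eta^3/54)^mM^{-4}.
\label{heavy}
\end{equation}
By Eqs.~(\ref{small}) and (\ref{heavy}), $-\kappa h\le f_0\le\kappa h$ for large $R$. Set
\[
\sigma=(1-\kappa)\sigma^0+\kappa h,\qquad\rho=\sigma+(1-\kappa)(f-f_0).
\]
Then $\rho=(1-\kappa)\rho^0+\kappa h-(1-\kappa)f_0\ge0$. Also $\Tr\rho=1$, because $\zeta(0)=1$. The claims on distance and energy follow, since $\Tr f\hat n=O(e^{-cR^2})$.

By Eq.~(\ref{loss}), the characteristic function of $Y=\rho_\eta-\sigma_\eta$ is
\[
(1-\kappa)\,e^{-(1-\eta)|\xi|^2/2}\,[(1-\zeta)\chi_f](\sqrt\eta\,\xi),
\]
and it vanishes for $|\xi|\le R/\sqrt\eta$. The argument that gave Eq.~(\ref{small}) now gives $\|M^2Y\|_2^2\le\poly(R/\eta)\,e^{-(1-\eta)R^2/\eta}$. Since $\sigma_\eta\ge\kappa h_\eta$, Eq.~(\ref{heavy}) yields
\[
z\equiv\|\sigma_\eta^{-1/2}Y\|_2^2\le\poly(R/\eta)\,e^{R/4}\,e^{-(1-\eta)R^2/\eta}.
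\]
The operators $G=\sigma_\eta^{1/2}$ and $H=\sigma_\eta^{-1/2}\rho_\eta$ satisfy $\|G\|_2=1$, $\Tr GH=1$, and $\|H\|_2^2=1+z$. Hence
\begin{align*}
\|\rho_\eta^{\otimes N}-\sigma_\eta^{\otimes N}\|_1^2
&=\|G^{\otimes N}(H^{\otimes N}-G^{\otimes N})\|_1^2\\
&\le\|H^{\otimes N}-G^{\otimes N}\|_2^2=(1+z)^N-1 .
\end{align*}
Two errors at most $\delta$ require this trace norm to be at least $2(1-2\delta)$. Thus $N\ge c/z$, which is Eq.~(\ref{low}).

The small term $f_0$ is essential. Under loss, the trace norm of a dyad is reduced only by the factor $e^{-(1-\eta)L^2/2}$. Subtracting $f_0$ divides this exponent by $\eta$, to leading order.

\emph{Necessary number of data.} We apply the construction to a three-component cat state mixed with the vacuum,
\begin{equation}
\rho^0=(1-w)|0\rangle\langle0|+w|\psi\rangle\langle\psi|,\quad
|\psi\rangle=\frac1{\sqrt3}\sum_{j=0}^2|\sqrt\lambda\,e^{2\pi ij/3}\rangle .
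\label{cat}
\end{equation}
Here $f$ consists of the cross terms of $w|\psi\rangle\langle\psi|$, and $L^2=3\lambda$. Choose $w=\frac32(1+\gamma)\epsilon$, which is below one for small $\gamma$, and $w\lambda=(1-\gamma)E$. Then $\rho$ has mean photon number below $E$, and
\begin{equation}
L^2=\frac{1-\gamma}{1+\gamma}\,\frac{2E}\epsilon .
\label{L}
\end{equation}

It remains to check that $d(\rho)\ge\epsilon$. Let $y(n)$ be zero for $n<\lambda/2$. For $n\ge\lambda/2$, let it be $2/3$ if $3$ divides $n$, and $-1/3$ otherwise. The vector $|\psi\rangle$ contains only multiples of three photons, with three times the Poisson weight. Hence $\langle y\rangle_\rho=2w/3+O(\kappa)$.

The partial sums of $y$ are bounded by one. For a Poisson distribution $p_I$ with mean $I$, summation by parts then gives
\[
|\langle y\rangle|\le\sum_{n\ge\lambda/2}|p_I(n)-p_I(n+1)| .
\]
For $I<\lambda/4$ this is $O(e^{-c\lambda})$. For $I\ge\lambda/4$ it is at most $\langle|n-I|\rangle/I\le2/\sqrt\lambda$, and in that case $n\ge\lambda/8$ has probability at least $1/2$. Every classical state $\sigma'$ therefore satisfies
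\begin{equation}
\langle y\rangle_{\sigma'}\le4\lambda^{-1/2}\,{\rm Pr}_{\sigma'}(n\ge\lambda/8)+O(e^{-c\lambda}).
\label{wit}
\end{equation}
With $\Delta=\frac12\|\bar\rho-\sigma'\|_1$, the probability in Eq.~(\ref{wit}) is at most $w+\Delta+O(\kappa)$. Since the values of $y$ lie in an interval of unit length,
\[
\Delta\ge\langle y\rangle_\rho-\langle y\rangle_{\sigma'}\ge\tfrac23w-4\lambda^{-1/2}(w+\Delta)-O(\kappa).
\]
Now $\kappa=o(w)$, because $w\ge(1-\gamma)E_0/\lambda$. Hence $d(\rho)\ge[1+\gamma-o(1)]\epsilon>\epsilon$. Equations (\ref{low}) and (\ref{L}), with $\gamma\to0$, complete the proof of Eq.~(\ref{main}).

\section{MULTIMODE NONCLASSICALITY}

For two modes, Refs.~\cite{arv,dsk} average the $P$-function over a phase common to both modes, which leaves a function $F(I_1,I_2,\phi)$. We use the same definition of $\bar\rho$ for $m$ modes. Alternatively, one may average over all $m$ phases separately, which leaves only the joint photon statistics. In either case $d(\rho)$ is defined by Eq.~(\ref{dist}), and $E$ bounds the total mean photon number. All modes have efficiency $\eta$.

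Each run now gives quadratures $x\in\mathbb R^m$ at independent, uniformly random phases $\phi_1,\dots,\phi_m$. Let $\hat g(t,\nu)$ be the sample average of $e^{2it\cdot x+i\nu\cdot\phi}$, for $t\in\mathbb R^m$ and $\nu$ in a set $\Lambda\subset\mathbb Z^m$. For the common phase average we take $\Lambda=\{\nu:\sum_s\nu_s=0\}$, so that only relative phases are needed. For the separate average we take $\Lambda=\{0\}$, and no phase is needed. The norm is defined by the weight $\prod_s(1+t_s^2)^{-1}(1+\nu_s^2)^{-1}$, normalized to one on $\mathbb R^m\times\Lambda$. The test is again Eq.~(\ref{test}), and Eq.~(\ref{conc}) holds as before.

\emph{For fixed $m$ and either average, Eq.~(\ref{main}) holds with any}
\begin{equation}
\epsilon_1<\frac{2m}{2m+1}.
\label{range}
\end{equation}
In particular, for the two-mode function $F(I_1,I_2,\phi)$ the range is $\epsilon_1<4/5$.

For the upper bound only Eq.~(\ref{inner}) needs a new proof. The quantities $g_{\rho_\eta}(t,\nu)-g_{\sigma_\eta}(t,\nu)$ are the Fourier coefficients, with respect to $\phi$, of $\chi_{X_\eta}(it_1e^{i\phi_1},\dots,it_me^{i\phi_m})$. The coefficients outside $\Lambda$ vanish, by the phase invariance of $X$. In Eq.~(\ref{weyl}) put $\xi_s=i\sqrt\eta\,t_se^{i\phi_s}$, with $|t|\le R/\sqrt\eta$. For $|\alpha|,|\beta|\le3R$, the $\phi$-derivatives of $\langle\alpha|D(-\xi)|\beta\rangle$ of order up to $m$ are bounded by $\poly(R)$. Its Fourier coefficients $k_t(\nu)$ thus obey
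\[
\sum_\nu|k_t(\nu)|^2\prod_s(1+\nu_s^2)\le\poly(R).
\]
Parseval's formula in $\phi$, Eq.~(\ref{loss}), and the Schwarz inequality in $(t,\nu)$ give Eq.~(\ref{inner}). Both averages commute with $\hat n$, so Eq.~(\ref{stab}) and the upper bound follow.

For the lower bound we replace the triangle in Eq.~(\ref{cat}) by a regular simplex. Let $k=2m+1$, $\omega=e^{2\pi i/k}$, and
\begin{equation}
|\psi\rangle=\frac1{\sqrt k}\sum_{j=0}^{k-1}|\alpha_j\rangle,\quad
\alpha_j=\sqrt{\frac\lambda m}\,(\omega^j,\omega^{2j},\dots,\omega^{mj}).
\end{equation}
For $j\ne l$ we have $\sum_{s=1}^m{\rm Re}\,\omega^{s(j-l)}=-1/2$, so all the distances are equal, with $L^2=k\lambda/m$. Choose $w=(1+\gamma)\epsilon k/(k-1)$, which is below one for small $\gamma$ by Eq.~(\ref{range}), and $w\lambda=(1-\gamma)E$. This gives Eq.~(\ref{L}) again.

The vector $|\psi\rangle$ is supported on the photon numbers for which $k$ divides $\sum_ss\,n_s$, with $k$ times the Poisson weight. Let $y$ vanish for $n_1<\lambda/(2m)$. Otherwise let it be $1-1/k$ on this support and $-1/k$ off it. Then $\langle y\rangle_\rho=(1-1/k)w+O(\kappa)$, for either average. In a coherent state the photon numbers are independent, and for fixed $n_2,\dots,n_m$ the partial sums of $y$ over $n_1$ are bounded by one. Thus Eq.~(\ref{wit}) holds with $n_1$ and $\lambda/m$ in place of $n$ and $\lambda$. As before $d(\rho)>\epsilon$, and Eq.~(\ref{low}) finishes the proof.

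The same tools apply to states whose $P$-function is nonpositive only before averaging, which were left aside in Ref.~\cite{dsk}. Take $\bar\rho=\rho$ in Eq.~(\ref{dist}), record all the phases, and use $\Lambda=\mathbb Z^m$. \emph{Then, for fixed $m$ and $\epsilon\to0$, uniformly for $E\ge E_0$ and $\eta\le\eta_1$,}
\begin{equation}
\ln N_{\rm hom}\sim\ln N_{\rm opt}\sim\frac{1-\eta}\eta\,\frac E{\epsilon^2}.
\label{weak}
\end{equation}

Equations (\ref{ker})--(\ref{tail}) remain valid. Let $A$ and $B$ be the balls of radii $\gamma R$ and $(1-3\gamma)R$ around the origin, with complements $A'$ and $B'$. By Eq.~(\ref{block}), $\|P_A\tilde XP_B\|_1=O(R^{-4})$, and so also $Q_\sigma(A')=Q_\rho(A')+O(R^{-4})$. Splitting $\tilde X$ into blocks gives
\[
\tfrac12\|X\|_1\le\|P_A\tilde\rho P_{B'}\|_1+\|P_A\tilde\sigma P_{B'}\|_1+Q_\rho(A')+O(R^{-4}).
\]
The first term is at most $\sqrt{Q_\rho(B')}$. The second is $O(e^{-cR^2})$, because every amplitude is at least $R/4$ away from $A$ or from $B'$. By Eq.~(\ref{tail}),
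\[
d(\rho)\le[1+o(1)]\left[\frac{\sqrt E}{(1-3\gamma)R}+\frac E{\gamma^2R^2}\right]+O(R^{-4}).
\]
For $R=\sqrt E/[(1-4\gamma)\epsilon]$ and small $\epsilon$ this is below $\epsilon$, which gives the upper bound.

For the lower bound let $\rho^0$ be the dyad of the vector $\sqrt{1-w}\,|0\rangle+\sqrt w\,|\beta\rangle$ with itself, where $|\beta|=L$, $w=(1+\gamma)\epsilon^2$, and $wL^2=(1-\gamma)E$. The operator $W=|0\rangle\langle\beta|+|\beta\rangle\langle0|$ has norm $1+e^{-L^2/2}$. Its expectation is at most $2e^{-L^2/4}$ in any classical state, and it is $2\sqrt{w(1-w)}+O(\kappa)$ in $\rho$. Hence $d(\rho)>\epsilon$ for small $\epsilon$, and Eq.~(\ref{low}) proves Eq.~(\ref{weak}).

\section{CONCLUSIONS}

We have given a single homodyne test that detects every nonclassical state of finite energy, at any quantum efficiency and with guaranteed error probabilities. We have also found the exact exponent of the number of data that it needs. No measurement placed after the same loss has a smaller exponent. In this sense the noisy-state homodyne approach of Ref.~\cite{dsk} is optimal, and ideal photon counters or joint measurements on many pulses cannot improve on it. The law has no threshold at $\eta=1/2$. For the two efficiencies used in the single-mode simulations of Ref.~\cite{dsk}, $\eta=0.8$ and $\eta=0.4$, the exponents are $E/(2\epsilon)$ and $3E/\epsilon$.

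These are worst-case and asymptotic statements. They are compatible with the much smaller samples that suffice for particular states, and they show that such samples cannot suffice for all states. We have not determined the subexponential factors, their dependence on the number of modes, or the exact exponent for $\epsilon\ge2m/(2m+1)$. In that range the right-hand side of Eq.~(\ref{main}) remains an upper bound.

\end{document}
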